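\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Gnp}{\ensuremath{\bd G(n,p)}}
\newcommand{\Gphi}{\ensuremath{\bd G(n,\XX,\mu,\phi)}}
\DeclareMathOperator{\EE}{E}

\begin{document}

\title[On Erd\H{o}s--R\'enyi Graphs as Vertex-Edge Random Graphs]
{On Erd\H{o}s--R\'enyi Graphs as\\ Vertex-Edge Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a vertex-edge random graph, the vertices receive independent
  random positions, and these determine the probabilities of the edges.
  Beer, Fill, Janson, and Scheinerman \cite{BFJS} proved that such a
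  graph on four or more vertices is an \ER\ graph only when the edge
  probability is almost everywhere constant. We give a proof that
  works directly with independence. Its only calculation is a
  one-line variance identity, which is applied first to the rows and
  then to the columns of a $2\times2$ table.
\end{abstract}


\maketitle

\section{Introduction}

An \ER\ random graph \cite{ER,Gilbert} is made by tossing a coin for
each pair of vertices. A random geometric graph \cite{Penrose} needs no
coins: the vertices are placed at random, and their positions dictate
the edges. A latent position model \cite{HRH} uses both devices, with
the positions of two vertices setting the bias of their coin.

Beer, Fill, Janson, and Scheinerman \cite{BFJS} call these three kinds
of model edge, vertex, and vertex-edge random graphs. Can the coins
always be hidden inside the positions? Their main theorem says that
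they cannot. Once there are four vertices, a vertex-edge model produces
an \ER\ graph only if it ignores the positions. Their proof expresses
expected cycle counts through the spectrum of a Hilbert--Schmidt
operator.

The theorem also follows from the characterization of quasirandom
graphs by edges and four-cycles, due to Chung, Graham, and Wilson
\cite{CGW}. See \cite[Section~2.3]{Grubel} for a recent account and
\cite{Csoka} for a strengthening. The shortest earlier proof known to
us belongs to this circle of ideas. One centers the edge-probability
function and bounds its integrals over rectangles by its four-cycle
density, using the Cauchy--Schwarz inequality twice; see \cite{Gowers},
\cite[Section~7.1]{BCLSV}, and \cite{Lovasz}.

All these proofs turn the independence of the edges into an integral
identity and then analyze that identity. We observe that the
translation can be skipped. If two conditionally i.i.d.\ variables are
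independent of each other, then each is independent of the variable
conditioned upon. Two uses of this fact show that an edge is
independent of the pair of positions of its endpoints, which is the
theorem. The fact itself is old. Our contribution is the deduction,
which we have not seen elsewhere.

Section~\ref{sect:rg} recalls the models. Section~\ref{sect:main} gives
the proof, compares it with the four-cycle argument, and notes that it
also yields the sharp number of vertices for hypergraphs. We end with a
question in Section~\ref{sect:open}. As in \cite{BFJS}, the number of
vertices is fixed and the space of positions is arbitrary.

\section{Random Graphs}
\label{sect:rg}

We consider random simple graphs on $[n]=\{1,\dots,n\}$ and identify two
of them when they have the same distribution. For $i<j$, let $A_{ij}$
be the indicator that $i$ and $j$ are adjacent. The three models below
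are those of \cite{BFJS}.

\begin{dfn}[Edge random graph]
  For $p\in[0,1]$, the \emph{edge random graph} (ERG), or \ER\ random
  graph, \Gnp\ is the random graph whose indicators $A_{ij}$ are
  mutually independent with mean~$p$. It is \emph{nontrivial} if
  $0<p<1$.
\end{dfn}

\begin{dfn}[Vertex-edge random graph]
  Fix a probability space $(\XX,\mu)$ and a symmetric measurable
  function $\phi:\XX\times\XX\to[0,1]$. Take positions $X_1,\dots,X_n$
  with law~$\mu$ and uniform$[0,1)$ variables $U_{ij}$, $i<j$, all
  mutually independent. The \emph{vertex-edge random graph} (VERG)
  \Gphi\ is given by
  $$
  A_{ij}:=\bd 1\{U_{ij}<\phi(X_i,X_j)\}.
  $$
  In particular, $\EE[A_{ij}\mid X_i,X_j]=\phi(X_i,X_j)$.
\end{dfn}

\begin{dfn}[Vertex random graph]
  A \emph{vertex random graph} (VRG) is a random graph that can be
  written as \Gphi\ with $\phi$ taking values in $\{0,1\}$.
\end{dfn}

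We use the usual rule for grouping random variables. A finite family
that has been split into groups is mutually independent if and only if
the groups are independent of one another and the members of each group
are mutually independent. This is the associativity of product measure.

\section{Edge random graphs have only constant representations}
\label{sect:main}

Our goal is the following result, which is Theorem~4.2 of \cite{BFJS}.

\begin{thm}[Beer, Fill, Janson, and Scheinerman]
  \label{thm:main}
  Let $n\ge4$ and $p\in[0,1]$. Then $\Gphi=\Gnp$ if and only if
  $\phi=p$ almost everywhere with respect to $\mu\times\mu$.
  Consequently, a nontrivial ERG with $n\ge4$ is a VERG but not a VRG.
\end{thm}

The ``if'' direction is immediate, because then $A_{ij}=\bd1\{U_{ij}<p\}$
almost surely. The last sentence follows from the equivalence, because
a $\{0,1\}$-valued function never takes a value $p\in(0,1)$.

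For the ``only if'' direction we need one lemma. Call two random
variables $Y$ and $Y'$, with values in any measurable space,
\emph{twins over} $Z$ if
$$
Y=h(Z,V)\quad\text{and}\quad Y'=h(Z,V'),
$$
where $h$ is measurable, $Z,V,V'$ are mutually independent, and $V$ and
$V'$ have the same law. Thus twins are conditionally i.i.d.\ given~$Z$.

\begin{lemma}
  \label{lem:twins}
  Let $Y$ and $Y'$ be twins over $Z$. If $Y$ is independent of~$Y'$,
  then $Y$ is independent of~$Z$.
\end{lemma}

\begin{proof}
  For a measurable set $B$, put $Q:=\Pr\{Y\in B\mid Z\}$. Then
  $$
  \EE Q^2=\Pr\{Y\in B,\ Y'\in B\}=\Pr\{Y\in B\}^2=(\EE Q)^2 .
  $$
  So $Q$ is almost surely constant, for every~$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that $\Gphi=\Gnp$, so that the $A_{ij}$ are mutually
  independent.

  The pairs $(A_{13},A_{23})$ and $(A_{14},A_{24})$ are independent.
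  They are also twins over $(X_1,X_2)$, with $V=(X_3,U_{13},U_{23})$ and
  $V'=(X_4,U_{14},U_{24})$. By Lemma~\ref{lem:twins}, the two
  \emph{rows} of the table
  $$
  \begin{pmatrix}
    A_{13} & A_{23}\\
    X_1    & X_2
  \end{pmatrix}
  $$
  are independent. Each row has independent entries, so all four
  entries are mutually independent.

  Hence the two \emph{columns} are independent. They are also twins
  over~$X_3$, with $V=(X_1,U_{13})$ and $V'=(X_2,U_{23})$. By
  Lemma~\ref{lem:twins}, the first column is independent of~$X_3$.
  Thus $A_{13}$, $X_1$, $X_3$ are mutually independent, and almost
  surely
  \[
  \phi(X_1,X_3)=\EE[A_{13}\mid X_1,X_3]=\EE A_{13}=p. \qedhere
  \]
\end{proof}

The proof is complete, and none of the following remarks is needed for
it.

\begin{remark}
  Lemma~\ref{lem:twins} rests on the standard fact that the covariance
  of two conditionally i.i.d.\ variables is the variance of their
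  conditional mean. This is familiar from exchangeability \cite{Aldous}
  and from relatively independent joinings in ergodic theory
  \cite{Glasner}. The case of two edges with a common endpoint appears
  in \cite[Remark~4.8(a)]{BFJS}. The view of quasirandomness as
  independence from latent variables is developed, for infinite
  exchangeable structures, by Coregliano and Razborov \cite{CR}.
\end{remark}

\begin{remark}
  For comparison, here is the four-cycle argument in the shortest form
  we know. All integrals are with respect to powers of~$\mu$.
  \begin{itemize}
  \item[(a)] Put $f:=\phi-p$. Evaluate the expected product of the four
    centered indicators around a cycle in two ways to get
    $$
    \int f(x_1,x_3)f(x_2,x_3)f(x_1,x_4)f(x_2,x_4)=0.
    $$
  \item[(b)] Put $K(x_1,x_2):=\int f(x_1,y)f(x_2,y)\,\mu(dy)$. The
    integral in~(a) is $\int K^2$, so $K=0$ almost everywhere.
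  \item[(c)] For each measurable $S$, deduce that
    $$
    \int\Bigl(\int_S f(x,y)\,\mu(dx)\Bigr)^2\mu(dy)
    =\int_{S\times S}K=0 .
    $$
  \item[(d)] Conclude that $f$ integrates to zero over all rectangles,
    hence over all measurable sets, and so vanishes almost everywhere.
  \end{itemize}
  Our two uses of Lemma~\ref{lem:twins} descend from the two squares in
  (b) and~(c). Once the positions are allowed to be part of the twins,
  these two calculations become a single one. Step~(a) and the functions
  $f$ and $K$ disappear. No separate step~(d) is needed, since the
  grouping rule does that job.

  The earlier methods do give information that ours does not. The
  four-cycle argument has a quantitative form, and the arguments of
  \cite{BFJS,CGW} use only the expected numbers of edges and
  four-cycles. Neither refinement is part of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
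  The proof uses two symmetries: vertex~$4$ is a copy of vertex~$3$, and
  vertex~$2$ is a copy of vertex~$1$. One alone would not do. Let each
  position be a pair of independent fair bits, and for $i\in\{1,2\}$ and
  $j\in\{3,4\}$ let $A_{ij}$ be the $i$th bit of~$X_j$. These four
  indicators are independent and have the first symmetry, yet they are
  determined by the positions. The bound $n\ge4$ cannot be lowered
  either, since for $n\le3$ all VERGs are VRGs
  \cite[Theorem~4.4]{BFJS}.
\end{remark}

\begin{remark}
  \label{rmk:hyper}
  The same proof works for $k$-uniform hypergraphs, $k\ge2$. Here $\phi$
  is a symmetric function of $k$ positions, and each $k$-subset of $[n]$
  has its own uniform variable. We claim that if $n\ge k+2$ and the
  hyperedges appear independently with probability~$p$, then $\phi=p$
  almost everywhere.

  Indeed, for $i\in\{1,2\}$ and $j\in\{3,4\}$, let $A_{ij}$ and $U_{ij}$
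  refer to the hyperedge $\{i,j\}\cup\{5,\dots,k+2\}$, and put
  $W:=(X_5,\dots,X_{k+2})$. Apply Lemma~\ref{lem:twins} to the same two
  pairs of twins as before, first over $(X_1,X_2,W)$ and then over
  $(X_3,W)$. This shows that $A_{13}$, $X_1$, and $(X_3,W)$ are mutually
  independent, whence $\phi(X_1,X_3,W)=p$ almost surely.

  The bound $k+2$ is sharp. By \cite[Remark~4.6]{BFJS}, when $n=k+1$
  every vertex-edge random $k$-uniform hypergraph has a representation
  with a $\{0,1\}$-valued~$\phi$.
\end{remark}

\section{Open problems}
\label{sect:open}

Cs\'oka \cite{Csoka} proved that a VERG with $n\ge4$ has $\phi=p$ almost
everywhere as soon as its number of edges is binomial with parameters
$\binom n2$ and~$p$. This hypothesis does not directly supply the
independence that Lemma~\ref{lem:twins} requires, and we do not know
whether Remark~\ref{rmk:hyper} can be strengthened in the same way.

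\begin{open}
  Let $k\ge3$ and $n\ge k+2$. Suppose that the number of hyperedges in a
  vertex-edge random $k$-uniform hypergraph on $[n]$ is binomial with
  parameters $\binom nk$ and~$p$. Must $\phi=p$ almost everywhere?
\end{open}

\end{document}
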